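\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ov}{\overline}
\newcommand{\med}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}
\title{Polynomial complexity of all read-once three-neighbour lattice equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the initial value problems of the four lattice equations whose complexity was left open by Ikegami, Takahashi and Matsukidaira, and prove that all four are of polynomial class. Hence so is every three-neighbour lattice equation in which each variable occurs at most once. Three of the solutions are given by the board game Y on a periodically labelled board, and the method applies with arbitrary spatial shifts. We also show that the four equations are, up to equivalence, the only ones of their kind without solutions of linear size, and that they have no solutions of polynomial size and bounded depth.
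\end{abstract}

\section{Introduction}
Maximum and minimum are among the simplest nonlinear operations, and distributive lattices are their natural algebraic setting. Together with an order-reversing conjugation they define evolution equations, called lattice equations. These include max-min equations on the real line and binary cellular automata.

The complexity of such a system can be measured by the number of terms needed to write its state at time $n$ in the initial data. Ikegami, Takahashi and Matsukidaira \cite{itm} introduced this measure and solved 24 equations
\begin{equation}\label{eq}
 u_j^{n+1}=f(u_{j-1}^n,u_j^n,u_{j+1}^n)
\end{equation}
with $O(n^2)$ terms. Their main subject was the \emph{read-once} case, in which each of $a,b,c$ occurs at most once in $f(a,b,c)$. Up to equivalence, four read-once rules remained:
\begin{equation}\label{four}
\begin{array}{ll}
 (\ov a\vee c)\wedge\ov b\quad(\mathrm{ECA35}), &\quad (a\vee b)\wedge c\quad(\mathrm{ECA168}),\\
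 (a\vee b)\wedge\ov c\quad(\mathrm{ECA84}), &\quad (a\vee\ov b)\wedge\ov c\quad(\mathrm{ECA81}).
\end{array}
\end{equation}
The labels name the elementary cellular automata (ECA) obtained for binary values. The authors posed the complexity of these rules as a problem and suggested that it might not be polynomial.

Kitagawa and Takahashi \cite{kt} later allowed arbitrary spatial shifts and found further equations of polynomial class by reducing binary trees. Among other results they obtained solutions of linear size for the rules of ECA138, 140 and 162. To our knowledge the problem for (\ref{four}) has remained open. For binary values more is known: Fuk\'s has given solution formulas for over 60 ECA \cite{fuksbook}, and has studied the conserved particles of ECA14, 35, 43 and 142 \cite{fuks}. A binary solution does not solve the lattice equation, however, because the law $u\wedge\ov u=0$ is not available in a general lattice.

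This article settles the problem.

\begin{theorem}\label{main}
Every read-once equation (\ref{eq}) has a general solution with polynomially many terms. It has one with $O(n)$ terms if and only if it is not equivalent to one of the rules (\ref{four}).
\end{theorem}

The rule of ECA168 reduces to a threshold function. For the other three, the key fact is that after at most two time steps every solution obeys a recurrence given by the median of three values. Such recurrences are solved by the game of Y, and we prove that this game has formulas of polynomial size on periodically labelled boards. The argument does not depend on the size of the neighbourhood, so it solves infinite families of equations (Theorem~\ref{general}).

Section~\ref{sec:def} fixes the definitions and introduces the game. Section~\ref{sec:sol} lists the exact solutions and their classes. Section~\ref{sec:bin} turns to the binary case, which supplies the lower bounds, and Section~\ref{sec:con} contains concluding remarks. Appendix~\ref{app:list} tabulates the rule numbers, and Appendix~\ref{app:proof} contains the proofs deferred from the text.

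\section{Lattice equations and the game of Y}\label{sec:def}
\subsection{Lattice equations and their classes}
Let $L$ be a distributive lattice with a conjugation, that is, a map $\sigma a=\ov a$ satisfying
\[
 \ov{\ov a}=a,\qquad \ov{a\vee b}=\ov a\wedge\ov b,\qquad \ov{a\wedge b}=\ov a\vee\ov b.
\]
An example is $\mathbb R$ with $\max$, $\min$ and $\ov a=1-a$. Its subset $\{0,1\}$ is the binary case.

A \emph{general solution} is an expression for $u_j^n$, built from the terms $u_k^0$ and $\ov{u_k^0}$ by $\vee$ and $\wedge$, which is valid in every such $L$. Its \emph{size} is the number of terms, counted with repetition. As in \cite{itm,kt}, an equation is of class $P_m$ if it has general solutions of size $O(n^m)$, and of \emph{polynomial class} if this holds for some $m$. Equivalence of equations refers to the changes of variables and coordinates in \cite{itm}, which preserve the class. For (\ref{four}) only reflection and conjugation are needed.

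We use the following standard fact \cite{gratzer}.
\begin{itemize}
\item[(B)] An identity between expressions in $\vee$ and $\wedge$ which holds in $\{0,1\}$ holds in every distributive lattice.
\end{itemize}
When (B) is applied, $u$ and $\ov u$ must be treated as independent variables.

The \emph{median} is
\[
 \med{a,b,c}=(a\wedge b)\vee(b\wedge c)\vee(c\wedge a).
\]
It is unchanged when $\vee$ and $\wedge$ are exchanged, so it commutes with conjugation. On $\{0,1\}$ it is the majority value.

\subsection{The game of Y}
For $i=(i_1,i_2,i_3)\in\Z^3$ put $|i|=i_1+i_2+i_3$, and let $e_1,e_2,e_3$ be the unit vectors. The triangular board is
\[
 \Delta_N=\{i\in\Z^3:\ i_1,i_2,i_3\ge0,\ |i|=N\}.
\]
Two cells are adjacent if they differ by $e_k-e_l$ with $k\ne l$. The $k$th side consists of the cells with $i_k=0$. A \emph{Y} is a connected set of cells meeting all three sides. For labels $W(i)\in L$ define
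\begin{equation}\label{Y}
 Y_N[W]=\bigvee_{C\text{ a Y in }\Delta_N}\ \bigwedge_{i\in C}W(i).
\end{equation}

\begin{lemma}\label{schensted}
Let $W(i)\in L$ be given on $\Delta_0\cup\dots\cup\Delta_N$, and suppose that
\begin{equation}\label{toom}
 W(i)=\med{W(i+e_1),W(i+e_2),W(i+e_3)}\qquad(|i|<N).
\end{equation}
Then $W(0)=Y_N[W]$.
\end{lemma}
For binary values, (\ref{toom}) is Toom's majority rule \cite{toom}, and the lemma is Schensted's reduction of the game of Y \cite{st,vr}. We recall its proof in Appendix~\ref{app:y}.

The expression (\ref{Y}) is very long. Our main technical result is that it can be shortened when the labels are periodic.

\begin{theorem}\label{periodic}
Fix $\pi\in\Z^3\setminus\{0\}$ with $|\pi|=0$. Attach a variable $W(i)$ to each cell of $\Delta_N$, using the same variable for cells which differ by an integer multiple of $\pi$. Then, in every distributive lattice, $Y_N[W]$ equals an expression in $\vee$ and $\wedge$ of size $O(N^m)$, where $m$ depends only on $\pi$.
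\end{theorem}
The proof is in Appendix~\ref{app:periodic}.

\section{Solutions of the initial value problems}\label{sec:sol}
\subsection{Equations with arbitrary shifts}
Take $d_1,d_2,d_3\in\Z$ and $\epsilon=(\epsilon_1,\epsilon_2,\epsilon_3)\in\{0,1\}^3$, and put $\ell_k=\sigma^{\epsilon_k}u_{j+d_k}^n$. We consider the two families
\begin{align}
 u_j^{n+1}&=\med{\ell_1,\ell_2,\ell_3},\label{M}\\
 u_j^{n+1}&=\ell_1\wedge(\ell_2\vee\ell_3)\qquad\text{with }\epsilon_1=1.\label{A}
\end{align}

\begin{theorem}\label{general}
Every equation of the form (\ref{M}) or (\ref{A}) is of polynomial class.
\end{theorem}

For $z=(j,n,s)\in\Z\times\Z\times(\Z/2\Z)$ with $n\ge0$ write $w(z)=\sigma^su_j^n$, and put $g_k=(d_k,-1,\epsilon_k)$. When $z$ is fixed we abbreviate
\[
 w=w(z),\qquad w_k=w(z+g_k),\qquad w_{kl}=w(z+g_k+g_l),
\]
and so on. The order of the subscripts is irrelevant. Equation (\ref{M}) says that $w=\med{w_1,w_2,w_3}$, and (\ref{A}) says that
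\begin{equation}\label{gate}
 w=\begin{cases}w_1\wedge(w_2\vee w_3)&(s=0),\\ w_1\vee(w_2\wedge w_3)&(s=1).\end{cases}
\end{equation}
By exchanging $\ell_2$ and $\ell_3$ we may assume $\epsilon_2\ge\epsilon_3$. The next lemma is proved in Appendix~\ref{app:median}.

\begin{lemma}\label{median}
For both values of $s$, every solution of (\ref{A}) satisfies
\[
\begin{array}{llll}
 \mathrm{(a)}& w=\med{w_1,w_2,w_3} &\text{for }n\ge2, &\text{if }\epsilon=(1,0,0),\\
 \mathrm{(b)}& w=\med{w_1,w_{12},w_3} &\text{for }n\ge3, &\text{if }\epsilon=(1,1,0),\\
 \mathrm{(c)}& w=\med{w_{11},w_{12},w_{13}} &\text{for }n\ge3, &\text{if }\epsilon=(1,1,1).
\end{array}
\]
\end{lemma}

Let $z=(j,n,0)$ with $n\ge3$. We claim that
\begin{equation}\label{sol}
 u_j^n=Y_N[W],\qquad W(i)=w(z+\gamma(i)),
\end{equation}
where $N$ and $\gamma$ are as follows.
\[
\begin{array}{|l|c|l|}
\hline
 \text{equation}&N&\gamma(i)\\ \hline
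 (\ref{M})&n&i_1g_1+i_2g_2+i_3g_3\\
 (\ref{A}),\text{ case (a)}&n-1&i_1g_1+i_2g_2+i_3g_3\\
 (\ref{A}),\text{ case (b)}&n-2&i_1g_1+\lceil i_2/2\rceil(g_1+g_2)+i_3g_3\\
 (\ref{A}),\text{ case (c)}&\lfloor(n-1)/2\rfloor&|i|g_1+i_1g_1+i_2g_2+i_3g_3\\ \hline
\end{array}
\]
By Lemma~\ref{schensted} it suffices to check (\ref{toom}). In the first row this is the equation itself. In the other rows it is Lemma~\ref{median} at the point $z+\gamma(i)$, except in case (b) with $i_2$ odd. There $W(i+e_2)=W(i)$, so (\ref{toom}) reads $w=\med{w_1,w,w_3}$. This holds because (\ref{gate}) gives $w_1\wedge w_3\le w\le w_1\vee w_3$. Thus (\ref{sol}) is proved.

Every label on $\Delta_N$ is a value at time 0, 1 or 2, so it has size at most 9. Choose $\pi\ne0$ with even coordinates such that $|\pi|=0$ and the spatial component of $\gamma(\pi)$ vanishes. This is possible, since there are two homogeneous linear conditions on three unknowns. The other two components of $\gamma(\pi)$ then vanish as well, and $\gamma(i+\pi)=\gamma(i)$. Theorem~\ref{periodic} now gives Theorem~\ref{general}.

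\subsection{The four remaining equations}
The first three entries below are instances of (\ref{sol}), so they are of polynomial class. We write $\tau=2$ if $i_2$ is even and $\tau=1$ if $i_2$ is odd.
\begin{itemize}
\item $f(a,b,c)=(a\vee b)\wedge\ov c$ (ECA84)
\[
 u_j^n=Y_{n-1}\bigl[\sigma^{i_1}u^1_{j+i_1-i_3}\bigr],\qquad \pi=(2,-4,2).
\]
\item $f(a,b,c)=(a\vee\ov b)\wedge\ov c$ (ECA81)
\[
 u_j^n=Y_{n-2}\bigl[\sigma^{i_1}u^\tau_{j+i_1+\lceil i_2/2\rceil-i_3}\bigr],\qquad \pi=(6,-8,2).
\]
\item $f(a,b,c)=(\ov a\vee c)\wedge\ov b$ (ECA35)
\[
 u_j^n=Y_{n-2}\bigl[\sigma^{i_1}u^\tau_{j-\lceil i_2/2\rceil+i_3}\bigr],\qquad \pi=(-6,4,2).
\]
\item $f(a,b,c)=(a\vee b)\wedge c$ (ECA168)
\begin{equation}\label{168}
 u_j^n=v_0\wedge T_n(y_1,\dots,y_{2n}),\qquad
 y_k=v_k\wedge\bigwedge_{1\le l<k}(v_l\vee v_{l+1}).
\end{equation}
\end{itemize}
In (\ref{168}), $v_k=u^0_{j+n-k}$, and $T_n$ is the join of all meets of $n$ of its arguments. On $\mathbb R$ it is the $n$th largest argument.

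By (B) it suffices to prove (\ref{168}) for binary values. The variables $v_k^t=u^t_{j+n-t-k}$ satisfy $v_k^{t+1}=v_k^t\wedge(v_{k+1}^t\vee v_{k+2}^t)$. By induction, $v_k^t=1$ exactly when there is a chain $k=k_0<\dots<k_t$ with gaps at most 2 and with $v_{k_0}=\dots=v_{k_t}=1$. If $v_0=1$, then $y_k=1$ exactly when some such chain leads from 0 to $k$. All these $k$ together form a single chain, which proves (\ref{168}).

Valiant \cite{valiant} showed that the majority of $M$ bits has an expression in $\vee$ and $\wedge$ of size $O(M^{5.3})$. Fixing some arguments gives size $O(n^{5.3})$ for $T_n$. Hence (\ref{168}) has size $O(n^{6.3})$, and the equation is of class $P_7$.

\subsection{Class $P_1$}\label{sec:linear}
All other read-once equations are solved in \cite{itm}, in class $P_0$, $P_1$ or $P_2$. The eight equations listed there under $P_2$ are in fact of class $P_1$. For ECA138, 140 and 162 this is due to \cite{kt}.

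For ECA50, 69, 132 and 232, the solution in \cite{itm} consists of a bounded number of pieces of the following form or its dual, with $x_l$ and $y_l$ of bounded size and $r=O(n)$:
\[
 \bigvee_{l=1}^r(x_l\wedge y_1\wedge\dots\wedge y_l)
 =y_1\wedge\bigl(x_1\vee(y_2\wedge(x_2\vee\cdots(y_r\wedge x_r)\cdots))\bigr).
\]
For ECA232 one first separates the clauses of even and odd length. The right-hand side has size $O(n)$. Finally, for ECA21, Lemma~\ref{median}(c) gives $u_j^n=\med{u_j^{n-2},u_{j+1}^{n-2},u_{j+2}^{n-2}}$ for $n\ge3$. This is the equation of ECA232 in a moving frame. All upper bounds in Theorem~\ref{main} are now established.

\section{Complexity in the binary case}\label{sec:bin}
\subsection{Lower bounds}
\begin{proposition}\label{lower}
For each rule in (\ref{four}) and each odd $M$ there is a time $n$ with $M\le n\le9M$ at which some $u_j^n$ is the majority of $M$ initial bits $x_1,\dots,x_M$, provided the other initial bits are fixed suitably.
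\end{proposition}

Write $M=2k-1$ and $\nu=x_1+\dots+x_M$. We say that a configuration $v$ has a \emph{wall} at bond $j$ if $v_{j-1}\ne v_j$. The description by conserved walls and the height function used below are standard tools \cite{fuks,nt}.

\emph{ECA168.} Take $n=M+k$. In (\ref{168}) put $v_0=v_2=\dots=v_{2M}=1$ and $v_{2l-1}=x_l$ for $1\le l\le M$, and let all other $v_l$ be 0. The longest chain from 0 has $M+\nu$ steps. Hence $u_j^n=1$ exactly when $\nu\ge k$.

\emph{ECA84 and ECA81.} Consider first ECA212, $v_j^{n+1}=\med{v_{j-1}^n,v_j^n,\ov{v_{j+1}^n}}$. Site $j$ changes exactly when bond $j$ has a wall and bond $j+1$ has none. Choose integers $H_j^0\equiv v_j^0\pmod2$ with $H_{j-1}^0-H_j^0\in\{0,1\}$. The recursion $H_j^{n+1}=\min(H_{j-1}^n,H_{j+1}^n+1)$ preserves both properties, and it gives
\[
 H_0^n=\min_{0\le l\le n}\psi(l),\qquad \psi(l)=H^0_{-n+2l}+l.
\]
Take $n=9M$ and $H^0_{-n}=0$, and use the initial word
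\[
 v^0_{-n}\cdots v^0_n=0\,(000x_100)\cdots(000x_M00)\,(100100)^{2M},
\]
with zeros elsewhere. Across a block $000x00$ the increments of $\psi$ are $1,1-x,1-x$. Across a block $100100$ they are $-1,0,0$. The minimum is therefore attained at an end, and $H_0^n=\min(0,M-2\nu)$. This is odd exactly when $\nu\ge k$, so $v_0^n$ is the majority.

ECA84 differs from ECA212 only on the neighbourhood 111. ECA11, the reflection $\ov a\wedge(\ov b\vee c)$ of ECA81, differs from the conjugate value $\med{\ov a,\ov b,c}$ only on 101. The initial word contains neither pattern. ECA84 never produces 111, since $u^{t+1}_{j-1}=u^{t+1}_j=1$ forces $u^t_j=u^t_{j+1}=0$ and so $u^{t+1}_{j+1}=0$. ECA11 never produces 101, since $u^{t+1}_{j-1}=u^{t+1}_{j+1}=1$ forces $u^t_j=u^t_{j-1}=0$ and so $u^{t+1}_j=1$. Thus $u^t=v^t$ for ECA84, and $u^t=\sigma^tv^t$ for ECA11. As $n$ is odd, ECA11 gives the complement of the majority. In the statement we allow this complement, which affects neither size nor depth.

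\emph{ECA35.} Put $v^t=\sigma^tu^t$. Then $v_j$ changes exactly when $(u_{j-1},u_j,u_{j+1})=(1,0,0)$. Hence walls are conserved, and they move only to a free bond on their right. A wall with such a free bond moves within two time steps.

Take $u^0_{2l}=1$ for $l\ge0$ and $u^0_{-2l}=x_l$ for $1\le l\le M$, with zeros elsewhere. The walls at the bonds $j\ge0$ never move. Number the other $2\nu$ walls from the right, and give number 0 to the wall at bond 0. By time $2(r+d)$, wall $r$ has made $d$ moves or has reached bond $-r$. This follows by induction on $r+d$: if wall $r$ has done neither at time $2(r+d-1)$, then the claims for $(r,d-1)$ and $(r-1,d)$ show that it lacks one move and that its next bond is free.

Each wall needs at most $2M$ moves. At time $n=8M$ the moving walls therefore fill the bonds $-2\nu,\dots,-1$, and $u^n_{-2k}=1$ exactly when $\nu\ge k$. This proves the proposition.

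\medskip
Any formula in $\vee$, $\wedge$ and negation for the majority of $M$ bits has at least $M^2/4$ terms \cite{khr}. So for each rule in (\ref{four}), every general solution has size $\Omega(n^2)$ for infinitely many $n$. This completes the proof of Theorem~\ref{main}.

Moreover, a formula for the majority with at most $d$ levels of joins and meets of arbitrary length has size at least $\exp(M^{c})$ for large $M$, where $c=c(d)>0$ \cite{hastad}. All solutions listed in \cite{itm} have a bounded number of levels. No polynomial solution of that shape exists for the rules (\ref{four}).

\subsection{Other elementary cellular automata}
An ECA has many lattice forms. If the form may be chosen freely, the question reduces to the binary case. Put
\[
 x\triangleright y=\med{x,\ov x,y}=(x\wedge\ov x)\vee((x\vee\ov x)\wedge y).
\]
For any lattice form $f$ of an ECA, $f^*(a,b,c)=a\triangleright(b\triangleright(c\triangleright f(a,b,c)))$ is a form of the same ECA. If $\Phi_n$ is any formula for $u_j^n$ which is valid for binary values, then the general solution for $f^*$ is
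\begin{equation}\label{star}
 u_j^n=u^0_{j-n}\triangleright\bigl(u^0_{j-n+1}\triangleright\cdots(u^0_{j+n}\triangleright\Phi_n)\cdots\bigr).
\end{equation}
Indeed, by (B) we may regard each value $x$ as an arbitrary pair of bits $(x,\ov x)$. Call the pair proper if its bits differ. Then $x\triangleright y$ equals $y$ if $x$ is proper, and $x$ otherwise. By induction, $u_j^n$ is the leftmost improper value among $u^0_{j-n},\dots,u^0_{j+n}$ if there is one, and the binary solution if there is none. This is (\ref{star}).

Thus an ECA has some lattice form of polynomial class if and only if its binary solutions have formulas of polynomial size. For example, ECA60, 90 and 150 have forms of class $P_2$, because a parity of $O(n)$ bits has size $O(n^2)$. Since $f^*$ differs from $f$ on non-binary values, this observation does not apply to the prescribed rules (\ref{four}).

\section{Concluding remarks}\label{sec:con}
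Every read-once three-neighbour lattice equation is of polynomial class. The four rules left open in \cite{itm} are distinguished by their ability to count. This excludes linear size and bounded depth, but it does not exclude polynomial size.

Two questions remain. The first is the best exponent for the rules (\ref{four}). It lies between 2 and 6.3 for ECA168. For the other three it is at least 2, and we have not evaluated the large constant given by Appendix~\ref{app:periodic}. The second concerns the rule $\ell_1\wedge(\ell_2\vee\ell_3)$ with arbitrary shifts and no conjugation. Theorem~\ref{general} does not cover it, and (\ref{168}) relies on the gaps being 1 and 2.

\appendix
\section{Rule numbers and classes}\label{app:list}
Each row shows a representative $f(a,b,c)$, the rule numbers of the equivalent equations, and the class. The lower bound in the last row comes from the treatment of ECA212 in Section~\ref{sec:bin}.
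\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$(a\vee b)\wedge c$ & 168, 224, 234, 248 & $P_7$, not $P_1$\\
$(\ov a\vee c)\wedge\ov b$ & 35, 49, 59, 115 & polynomial, not $P_1$\\
$(a\vee b)\wedge\ov c$ & 84, 14, 213, 143 & polynomial, not $P_1$\\
$(a\vee\ov b)\wedge\ov c$ & 81, 11, 117, 47 & polynomial, not $P_1$\\
$\med{a,b,\ov c}$ & 212, 142, 43, 113 & polynomial, not $P_1$\\
\hline
\end{tabular}
\end{center}

\section{Proofs}\label{app:proof}
\subsection{Proof of Lemma~\ref{schensted}}\label{app:y}
By (B) we may take binary labels. Call 1 black and 0 white, and call the cells $i+e_k$ the children of $i$. It suffices to show that $\Delta_r$ contains a black Y if and only if $\Delta_{r+1}$ does.

Given a black Y in $\Delta_r$, take all black children of its cells. Each cell has at least two, and they are mutually adjacent. A cell on a side has two children on that side, and at least one is black. Adjacent cells $i,i'$ have a common child $i+e_k=i'+e_l$. If it is white, then $i+e_t$ and $i'+e_t$ are black and adjacent, where $t$ is the third index. So the black children form a Y.

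Conversely, a black Y in $\Delta_{r+1}$ has at least two cells. Each adjacent pair in it has a common parent, namely the coordinatewise minimum, and this parent is black. Pairs sharing a cell have equal or adjacent parents. A pair touching a side has its parent on that side. So the parents form a Y.

Since the median commutes with the exchange of colours, we also see that every colouring of $\Delta_N$ has a Y of exactly one colour.

\subsection{Proof of Lemma~\ref{median}}\label{app:median}
By conjugation we may assume $s=0$. We write $xy$ for $x\wedge y$. Each elementary relation below is (\ref{gate}) at a shifted point.

(a) We have $w_2\le w_{12}$, $w_3\le w_{13}$ and $w_1=w_{11}\vee w_{12}w_{13}$. Hence $w_2w_3\le w_1$, and $\med{w_1,w_2,w_3}=w_1(w_2\vee w_3)=w$.

(b) Here
\[
 w_1=w_{11}\vee w_{12}w_{13},\qquad w_2=w_{12}\vee w_{22}w_{23},\qquad w_3=w_{13}(w_{23}\vee w_{33}).
\]
One time step earlier we have
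\[
 w_{11}\le w_{112}\vee w_{113},\qquad w_{22}\le w_{122},\qquad w_{112}w_{122}\le w_{12},\qquad w_{113}\le w_{13}.
\]
These four inequalities give $w_{11}w_{22}\le w_{12}\vee w_{13}$. Since $w_1\le w_{11}\vee w_{12}$, it follows that
\[
 w_1w_{22}w_{23}\le w_{12}\vee w_{13}w_{23}\le w_{12}\vee w_3.
\]
Therefore $w=w_1(w_{12}\vee w_{22}w_{23}\vee w_3)=w_1(w_{12}\vee w_3)$. This equals $\med{w_1,w_{12},w_3}$, because $w_{12}w_3\le w_{12}w_{13}\le w_1$.

(c) The formulas for $w_1$ and $w_2$ are as in (b), and now $w_3=w_{13}\vee w_{23}w_{33}$. Hence
\[
 w_{12}\vee w_{13}\le w_2\vee w_3\le w_{12}\vee w_{13}\vee w_{23}.
\]
Also $w_{11}w_{23}\le(w_{112}\vee w_{113})w_{123}\le w_{12}\vee w_{13}$, and so $w_1w_{23}\le w_{12}\vee w_{13}$. Therefore
\[
 w=w_1(w_{12}\vee w_{13})=(w_{11}\vee w_{12}w_{13})(w_{12}\vee w_{13})=\med{w_{11},w_{12},w_{13}}.
\]

\subsection{Proof of Theorem~\ref{periodic}}\label{app:periodic}
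By (B) it suffices to treat binary labels. We use the theorem of Karchmer and Wigderson \cite{kw}. Let $F$ be a nonconstant monotone Boolean function. Suppose that Alice holds an input with $F=1$ and Bob holds one with $F=0$. If a deterministic protocol of at most $r$ bits always finds a variable which is 1 for Alice and 0 for Bob, then $F$ has an expression in $\vee$ and $\wedge$ of size at most $2^r$.

In our case Alice has a periodic colouring with a black Y. By Appendix~\ref{app:y}, Bob has one with a white Y. We give a protocol of $O(\log N)$ bits for $N\ge2$. All implied constants depend only on $\pi$.

\paragraph{Geometry.}
The integer points of the plane $x_1+x_2+x_3=N$, which we again call cells, form a triangular grid. We draw its edges as straight segments, so two paths which meet have a cell in common. Put $\lambda(x)=\det(x,\pi,(1,1,1))$. This is an integer on cells, and its level lines in the plane are parallel to $\pi$. Let $K$ be its largest change along an edge. Let $\Sigma$ be the smallest closed strip parallel to $\pi$ which contains the triangle spanned by $\Delta_N$.

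A \emph{class} is a set $i+\Z\pi$ of cells in $\Sigma$. Each level line carries $O(1)$ classes, so there are $O(N)$ classes. In each class fix a representative with coordinates $O(N)$. Write each cell $i$ as its representative plus $h(i)\pi$. Both players extend their colourings periodically to $\Sigma$, colouring white the classes which miss $\Delta_N$.

Let $B(t)$ be the set of cells of $\Sigma$ with $|\lambda-t|\le K$. It consists of $O(1)$ classes. Every edge in $\Sigma$ which meets the line $\lambda=t$ has both ends in $B(t)$.

We need one consequence of planarity, a form of the chord theorem for plane curves \cite{hopf}.
\begin{itemize}
\item[(C)] Let $C$ be a connected component of a $\pi$-invariant set of cells. Then either $C+\pi=C$, or $C$ has at most one cell in each class.
\end{itemize}
We call $C$ a \emph{ring} in the first case and \emph{thin} in the second. To prove (C), suppose that $C$ contains $i$ and $i+k\pi$ with $k\ge1$. The translates by multiples of $k\pi$ of a path between them form a doubly infinite walk $\Gamma$ in $C$. Take a path within $\Gamma+\pi$ from a cell of least $\lambda$ to a cell of greatest $\lambda$. Extend it at both ends by outward rays perpendicular to $\pi$. The resulting curve separates the two ends of $\Gamma$, so $\Gamma$ meets it. But $\Gamma$ misses the open rays, because $\lambda$ has the same range on $\Gamma$ and on $\Gamma+\pi$. Hence $\Gamma$ meets $\Gamma+\pi$, and $C=C+\pi$.

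Throughout the protocol, Alice names only classes which are black for her. After each one, Bob says whether it is white for him. If it is, they have found the required variable and they stop. We describe the protocol as if this never happened, and reach a contradiction after $O(\log N)$ bits.

\paragraph{Step 1: two crossing paths.}
Each player names one cell of his or her Y on each side of the triangle. The two sets of named cells are disjoint, since Alice's are black for Bob. An arc of the boundary which meets all three sides contains at least two corners. So the two sets cannot lie in disjoint arcs. Consequently there are named cells $p,p'$ of Alice and $q,q'$ of Bob in the cyclic order $p,q,p',q'$, and the players select them by a fixed rule.

Alice privately fixes a self-avoiding black path $\alpha$ in $\Delta_N$ from $p$ to $p'$. Bob has a white path $\beta$ in $\Delta_N$ from $q$ to $q'$.

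\paragraph{Step 2: a connection which Bob lacks.}
Put
\[
 D=B(\lambda(p))\cup B(\lambda(p'))\cup B(\lambda(q))\cup B(\lambda(q')).
\]
Alice names the $O(1)$ classes in $D$ which $\alpha$ visits. Let $G$ be the set of Bob's black cells in $\Sigma\setminus D$. Write $x\sim y$ if $x$ and $y$ lie in the same component of $G$.

For representatives $x$ and $y$, (C) shows that $\{k:x\sim y+k\pi\}$ is empty, all of $\Z$, or a single integer. In the last case the component is thin and has $O(N)$ cells, so the integer is $O(N)$ in absolute value. Bob sends this set for each of the $O(1)$ pairs of classes adjacent to $D$. This costs $O(\log N)$ bits, and Alice now knows the relation $\sim$ on all cells adjacent to $D$.

Since $p,p'\in D$, each maximal subpath of $\alpha$ outside $D$ has both ends adjacent to $D$. We claim that one of these subpaths has ends $x\not\sim y$.

If not, replace each of them by a path in $G$ with the same ends. This gives a walk $\alpha'$ in $\Sigma$ from $p$ to $p'$ which is black for Bob. The edges of $\alpha'$ which meet the level lines through $q$ and $q'$ belong to $\alpha$, so they lie in the triangle. From each of $p,q,p',q'$ which is interior to $\Sigma$, draw the ray parallel to $\pi$ which leaves the triangle at that point. These rays are pairwise disjoint. Apart from their initial points, $\beta$ misses all of them, and $\alpha'$ misses those from $q$ and $q'$. Cut $\Sigma$ down to a long rectangle containing the triangle and $\alpha'$. Extended by the rays, $\alpha'$ and $\beta$ join alternating points on the boundary of this rectangle, so the extended curves meet. Hence $\alpha'$ meets $\beta$. This is impossible, since for Bob one is black and the other is white.

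Alice picks a subpath $\rho$ with ends $x\not\sim y$ and names $x$ and $y$. Every class which she names from now on lies outside $D$, and hence in $G$.

\paragraph{Step 3: shortening the path.}
Let $C$ be the component of $x$ in $G$, and put $C^*=C+\Z\pi$. Bob says whether $C$ is a ring or thin. We arrange that $\rho$ visits each class at most twice and still ends outside $C$.

Suppose that $C$ is a ring. Whenever $\rho$ visits $i$ and later $i+k\pi$, Alice deletes the part in between and translates the remainder by $-k\pi$. Eventually no class is repeated. The last cell stays in the class of $y$, which is disjoint from $C=C^*$.

Suppose that $C$ is thin and that $\rho$ repeats a class. Alice names the two cells of the first repetition. They are distinct, so one of them is outside $C$. Bob indicates such a cell, and Alice ends $\rho$ there.

We keep the name $y$ for the last cell. If $C$ is thin and $i\in C^*$, let $\phi(i)$ be the value of $h$ at the unique cell of $C$ in the class of $i$. Bob can compute $\phi(i)$ from the class of $i$, and
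\begin{equation}\label{const}
 h-\phi=k\quad\text{on the component }C+k\pi.
\end{equation}
For an integer $\mu\ge0$, call a subpath of $\rho$ with ends $x',y'$ \emph{bad} if one of the following holds:
\begin{itemize}
\item[(i)] exactly one of $x',y'$ lies in $C^*$;
\item[(ii)] $C$ is thin, both ends lie in $C^*$, and $h(y')-h(x')\not\equiv\phi(y')-\phi(x')\pmod{2^\mu}$.
\end{itemize}
In the thin case $x$ and $y$ lie in $\Delta_N$, so $h(x)$, $h(y)$ and all values of $\phi$ are $O(N)$. Since $x\in C$ and $y\notin C$, the whole path $\rho$ is bad for a value $\mu=O(\log N)$ fixed in advance.

\paragraph{Step 4: bisection.}
The players maintain a value of $\mu$, an interval $I$ of integers, and a bad subpath whose inner cells all have $\lambda\in I$. Both know $\mu$, $I$ and the classes of the two ends. Initially the subpath is $\rho$, and $I$ is the set of all integer levels in $\Sigma$.

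In one round, let $t$ be a middle element of $I$. Alice lists, in order, the classes of the inner cells which lie in $B(t)$. By Step 3 there are $O(1)$ such cells, so the list costs $O(1)$ bits. These cells cut the subpath into $O(1)$ pieces. The inner cells of each piece lie strictly on one side of the line $\lambda=t$.

If some piece satisfies (i), Bob names it. This is always so when the current subpath satisfies (i). Otherwise the subpath satisfies (ii) and all the cutting cells lie in $C^*$. The increments of $h$ and $\phi$ add along the pieces, so some piece satisfies (ii).

The players find such a piece by comparing digits, following the idea of Brodal and Husfeldt for symmetric functions \cite{bh}. For every piece, Alice sends the binary digit of weight $2^{\mu-1}$ in the residue modulo $2^\mu$ of its $h$-increment. Bob compares it with the same digit of the $\phi$-increment. If the digits differ for some piece, he names that piece. If they all agree, some piece satisfies (ii) with $\mu-1$ in place of $\mu$, so the players decrease $\mu$ by one and repeat. This loop ends, since (ii) is impossible for $\mu=0$.

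The named piece is the new bad subpath. Alice says on which side of $t$ its inner cells lie, choosing either side if it has none. Then $I$ is replaced by its part strictly on that side.

Each round at least halves $I$, and $\mu$ never increases. The cost is $O(1)$ bits for each round and $O(1)$ bits for each decrease of $\mu$. So after $O(\log N)$ bits in total, $I$ is empty. The bad subpath then has no inner cells. Its ends are adjacent and lie in $G$, so they belong to the same component. This contradicts (i), because $C^*$ is a union of components. It contradicts (ii) by (\ref{const}).

The protocol therefore stops with a correct answer within $O(\log N)$ bits, and Theorem~\ref{periodic} follows.

\end{document}
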